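\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Rg}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\newcommand{\step}[2]{\par\smallskip\noindent{\scshape Step #1:} \emph{#2.}\ }

\begin{document}

\title[SBV regularity for systems of balance laws]{SBV regularity for hyperbolic systems of balance laws:\\ a short proof and a counterexample}
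\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L45, 35L65}
\keywords{hyperbolic systems; balance laws; vanishing viscosity; front tracking; SBV regularity}

\begin{abstract}
We give a short proof that vanishing viscosity solutions of genuinely nonlinear systems of balance laws in one space dimension, with small total variation, belong to $\SBV$ at all but countably many times. The same proof gives the $\SBV$-like regularity of every strictly hyperbolic system. It consists in differentiating one functional along front tracking approximations, and it uses neither generalized characteristics nor shock curves.
For non-degenerate fluxes, the theorem stated by Ancona, Caravenna and Marson needs a correction: we construct a solution with a Cantor part at uncountably many times. We prove that for such fluxes the exceptional times form a null set, and that they are countable if no three fields lose genuine nonlinearity at the same state.
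\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements}

We study the Cauchy problem
\begin{equation}\label{eq:sys}
u_t+A(u)u_x=g(t,x,u),\qquad u(0,x)=\overline u(x),
\end{equation}
for a function $u$ on $[0,T]\times\R$ with values in an open set $\Omega\subseteq\R^N$. The smooth matrix $A$ need not be a Jacobian. It is strictly hyperbolic, with eigenvalues $\lambda_1<\dots<\lambda_N$, unit right eigenvectors $r_i$ and dual left eigenvectors $\ell_i$. The source satisfies:
\begin{description}
\item[(G)] $g$ is continuous in $t$, it is Lipschitz in $(x,u)$ uniformly in $t$, and $|g_x|\le\alpha(x)$ for some $\alpha\in L^1(\R)$.
\end{description}
Throughout, $u$ is a \emph{vanishing viscosity solution with small total variation}, as constructed in \cite{BB,Ch}. It is the limit in $L^1_\loc$, as $\eps\downarrow0$, of the solutions of
\begin{equation}\label{eq:visc}
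u^\eps_t+A(u^\eps)u^\eps_x=g(t,x,u^\eps)+\eps u^\eps_{xx},\qquad u^\eps(0,x)=\overline u(x).
\end{equation}

\begin{definition}
The \emph{Cantor part} $\sigma^c$ of a Radon measure $\sigma$ on $\R$ is its singular non-atomic part. A function $w$ of bounded variation belongs to $\SBV$ if $D_x^cw:=(D_xw)^c$ vanishes.
\end{definition}

\begin{definition}
Set $\pi_i^{(1)}=\nabla\lambda_i\cdot r_i$ and $\pi_i^{(k+1)}=\nabla\pi_i^{(k)}\cdot r_i$. The $i$-th field is \emph{genuinely nonlinear} if $\pi_i^{(1)}$ has no zeros. The matrix $A$ is \emph{non-degenerate} if, for each $i$, the functions $\pi_i^{(k)}$, $k\ge1$, have no common zero.
\end{definition}

The main theorem of Ancona, Caravenna and Marson \cite[Theorem~7]{ACM} states that $u(t)\in\SBV$ for all but countably many $t$, first if all fields are genuinely nonlinear, and more generally if $A$ is non-degenerate. We reprove the first assertion in full. \emph{The second assertion is false as stated}, and we prove (b) and (c) below in its place.

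\begin{theorem}[$\SBV$-regularity]\label{T:sbv}
Let $A$ be strictly hyperbolic, let $g$ satisfy {\rm(G)}, and let $u$ be as above.
\begin{enumerate}
\item[(a)] If all fields are genuinely nonlinear, then $u(t)\in\SBV$ for all but countably many $t$.
\item[(b)] If $A$ is non-degenerate, then $u(t)\in\SBV$ for almost every $t$, and $u\in\SBV_\loc((0,T)\times\R)$.
\item[(c)] If $A$ is non-degenerate and at each state at most two of $\pi_1^{(1)},\dots,\pi_N^{(1)}$ vanish, then $u(t)\in\SBV$ for all but countably many $t$.
\end{enumerate}
\end{theorem}

The next theorem shows that ``two'' cannot be replaced by ``three'' in (c).

\begin{theorem}[Counterexample]\label{T:counter}
There is an analytic, strictly hyperbolic, non-degenerate matrix $A$ near $0\in\R^5$, with two genuinely nonlinear fields, that has the following property. There are data $\overline u$ and sources $g=g(t,x)$, with the total variation of $\overline u$, $\|g\|_{C^1}$ and $\|\alpha\|_{L^1}$ arbitrarily small, for which the solutions of \eqref{eq:visc} converge on $[0,1]\times\R$ to a continuous function $u$ with $D^c_xu(t)\ne0$ for uncountably many $t$.
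\end{theorem}

The step that fails in \cite{ACM} is Lemma~27, in \S4. Its proof takes the tangent spaces of $\{\pi_i^{(1)}=0\}$ to be orthogonal to $r_i$, whereas non-degeneracy only makes them transversal to $r_i$.

\begin{example}
In the elasticity system $v_t=w_x$, $w_t=P(v)_x-w$, with $P'>0$, both fields lose genuine nonlinearity on the same lines $\{P''(v)=0\}$. A combination of $r_1$ and $r_2$ is tangent to these lines, so tangency alone cannot exclude a Cantor part. Theorem~\ref{T:sbv}(c) applies when the zeros of $P''$ have finite order, as it does to every non-degenerate $2\times2$ system.
\end{example}

Theorem~\ref{T:sbv}(a) is an immediate consequence of the following statement, which is \cite[Theorem~17]{ACM} in the form introduced in \cite{BY}. We prove it directly.

\begin{theorem}[$\SBV$-like regularity]\label{T:like}
Let $A$ be strictly hyperbolic, let $g$ satisfy {\rm(G)}, and let $u$ be as above. For all but countably many $t$,
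\[
\pi_i^{(1)}(u)\;\ell_i(u)\cdot D_x^cu(t)=0,\qquad i=1,\dots,N.
\]
\end{theorem}

$\SBV$-regularity was discovered by Ambrosio and De Lellis \cite{ADL} for uniformly convex scalar laws. It was extended to scalar balance laws by Robyr \cite{Ro}, to self-similar solutions of systems by Dafermos \cite{Da}, and to genuinely nonlinear systems of conservation laws by Bianchini and Caravenna \cite{BC}. Bianchini and Yu \cite{BY} obtained Theorem~\ref{T:like} for conservation laws.

The proofs in \cite{BC,BY,ACM} follow a common plan. They single out approximate shock curves, prove that these converge to the jumps of $u$, and build a measure that records the formation of jumps. Balances on regions bounded by characteristics then give two Oleinik-type estimates, one for each sign of the waves. We replace all of this by the study of the functional
\[
E_M(\sigma)=\max_J\big\{\sigma(J)-M|J|-\beta\,n(J)\big\}.
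\]
Here $\sigma$ is essentially the measure of $i$-waves of an approximate solution, $J$ is a union of $n(J)$ intervals of total length $|J|$, and $\beta$ is small. For fixed $M$ the functional counts the waves packed with density above $M$. If $M$ diverges along the approximating sequence, it counts only the jumps. The difference of the two therefore bounds the Cantor part. Nonlinearity forces the optimal intervals to expand or to contract, and the resulting differential inequality treats both signs at once.

The three terms of $E_M$ are those of the approximate Oleinik estimates in \cite[\S2.2]{ACM}. Bressan and Yang \cite{BrY} maximized positive waves over sets of given length, and for a fixed number of intervals $E_M$ is the excess mass used in statistics \cite{MS}. Lemma~\ref{L:local} is a form of tame oscillation \cite{Br}, and Lemma~\ref{L:trans} is Glimm's transversal estimate \cite{Gl} with a Lipschitz kernel. The idea of localizing comes from \cite{Ro,BY}, and that of using the level sets of $\pi_i^{(k)}$ from \cite{ACM}. The only result on \eqref{eq:sys} that we quote is the existence theory by front tracking \cite{AM,ACM1}.

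The paper is organized as follows.
\begin{itemize}
\item[\S\ref{S:waves}] We list the properties of the approximations and pass to the limit in the wave measures.
\item[\S\ref{S:like}] We prove Theorem~\ref{T:like}, and with it Theorem~\ref{T:sbv}(a).
\item[\S\ref{S:nd}] We prove Theorem~\ref{T:sbv}(b) and (c).
\item[\S\ref{S:counter}] We construct the counterexample.
\item[\S\ref{S:app}] We state the quoted facts on front tracking and derive from them the properties listed in \S\ref{S:waves}.
\end{itemize}

\section{Wave measures}\label{S:waves}

Theorems~\ref{T:sbv} and~\ref{T:like} are local in time and space, and the speed of propagation is finite. We may thus assume that $T$ is small and that $g$ does not depend on $x$ for large $|x|$. Functions of bounded variation are taken right-continuous.

A \emph{front tracking approximation} $u^\nu$ is a piecewise constant function. Apart from finitely many \emph{event times}, its jumps are finitely many fronts $x_\alpha(t)$ that move at constant speed without meeting. Each front is either non-physical, or it has a family $i\in\{1,\dots,N\}$ and a signed size $s_\alpha$. With $s^\pm=\max\{\pm s,0\}$, set
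\[
m_i^{\nu,\pm}(t)=\sum_{i\text{-fronts}}s_\alpha^\pm\,\delta_{x_\alpha(t)},\qquad
\mu^\nu=\sum_{\text{event times }t}\delta_t\otimes\sum_{i,\pm}\big|m_i^{\nu,\pm}(t+)-m_i^{\nu,\pm}(t-)\big| .
\]
At event times we use the limit from the right. The next proposition summarizes the existence theory; see Appendix~\ref{S:app}.

\begin{proposition}\label{P:ft}
There are $L\ge1$, numbers $\eps_\nu\downarrow0$ and front tracking approximations $u^\nu$, with values in a closed ball contained in $\Omega$, such that $u^\nu(t)\to u(t)$ in $L^1_\loc$ for every $t$ and the following hold.
\begin{enumerate}
\item[(F1)] At each time $\sum|s_\alpha|\le L$, and the non-physical jumps have total strength at most $\eps_\nu$. All speeds lie in $[-L,L]$. For $i<j$, every $j$-front is faster than every $i$-front by at least $1/L$.
\item[(F2)] An $i$-front with size $s$, speed $\dot x$ and left and right states $u^-,u^+$ satisfies
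\[
|u^+-u^--s\,r_i(u^-)|\le Ls^2,\qquad
\big|\dot x-\lambda_i(u^-)-\tfrac12\pi_i^{(1)}(u^-)\,s\big|\le Ls^2+\eps_\nu .
\]
\item[(F3)] The $i$-fronts issuing from one point have the same sign, and $\mu^\nu$ has mass at most $L$.
\item[(F4)] $\sum_{a\le t\le b}\|u^\nu(t+)-u^\nu(t-)\|_{L^\infty}\le L(b-a+\eps_\nu)$ whenever $a\le b$.
\end{enumerate}
\end{proposition}

From here on, the proof of Theorem~\ref{T:like} uses only this proposition and $A\in C^1$. Constants $C$ never depend on $\nu$.

For $\psi\in C_c^1(\R)$, the variation of $t\mapsto\int\psi\,dm_i^{\nu,\pm}(t)$ on $[a,b]$ is at most
\[
L^2\|\psi'\|_\infty(b-a)+\|\psi\|_\infty\,\mu^\nu([a,b]\times\operatorname{supp}\psi).
\]
By Helly's theorem we may pass to a subsequence such that $\mu^\nu\wto\mu$ and $m_i^{\nu,\pm}(t)\wto m_i^\pm(t)$ for \emph{every} $t$. The limits $m_i^\pm$ are weakly$^*$ continuous in time outside the countable set
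\[
S_0=\{0,T\}\cup\{t:\mu(\{t\}\times\R)>0\}.
\]

\begin{definition}
Set $v_i=m_i^+-m_i^-$, $m_i=m_i^++m_i^-$ and $m=\sum_im_i$, and likewise with the index $\nu$. A point $(t,x)$ is \emph{regular} if $t\notin S_0$ and $m(t)(\{x\})=0$. We write $\Rg$ for the set of regular points and $\Rg_t$ for its section at time $t$.
\end{definition}

Clearly $|D_xu(t)|\le Cm(t)$. For $t\notin S_0$ the complement of $\Rg_t$ is countable, so no Cantor part charges it.

\begin{lemma}\label{L:local}
Let $Q$ be the part of $[t-h,t+h]\times[x-h,x+h]$ in the strip, and set
\[
B(x,h)=[x-2Lh,x+2Lh],\qquad e=e(t,x,h)=m(t)\big(B(x,h)\big)+\mu\big([t-h,t+h]\times B(x,h)\big).
\]
Then
\begin{equation}\label{eq:local}
\limsup_\nu\sup_{|t'-t|\le h}m^\nu(t')([x-h,x+h])\le e,\qquad
\limsup_\nu\sup_Q|u^\nu-u(t,x)|\le C(e+h).
\end{equation}
Moreover
\begin{equation}\label{eq:Dx}
D_xu(t)=\sum_ir_i(u)\,v_i(t)\qquad\text{on }\Rg_t .
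\end{equation}
\end{lemma}

\begin{proof}
Define $e^\nu$ like $e$, using $m^\nu$ and $\mu^\nu$. Then $\limsup_\nu e^\nu\le e$, because the sets involved are compact. Let both ends of $B(x,h)$ move inwards at speed $L$ as time moves away from $t$, in either direction. No front enters this interval, so its $m^\nu$-mass grows only through $\mu^\nu$ and stays below $e^\nu$. This is the first bound.

Hence $u^\nu$ has variation at most $C(e^\nu+\eps_\nu)$ on each horizontal section of $Q$. By (F1) and (F4), its mean over the section changes in time by at most $C(e^\nu+h+\eps_\nu)$. These two facts bound the oscillation of $u^\nu$ on $Q$, and the second bound follows from $u^\nu(t)\to u(t)$.

At a regular point $e\to0$ as $h\to0$. Put $u_0=u(t,x)$. For every $\eta>0$ we thus find a square around $(t,x)$ in which, for large $\nu$,
\begin{equation}\label{eq:small}
|u^\nu-u_0|\le\eta\qquad\text{and}\qquad|s_\alpha|\le\eta\ \text{ for all fronts}.
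\end{equation}
There the jump across an $i$-front is within $C\eta|s|$ of $s\,r_i(u_0)$, by (F2). Letting $\nu\to\infty$, and then replacing $u_0$ by $u$, we obtain $|D_xu(t)-\sum_ir_i(u)v_i(t)|\le C\eta\,m(t)$ as measures near $x$. This inequality therefore holds on all of $\Rg_t$, and $\eta$ is arbitrary.
\end{proof}

\begin{lemma}\label{L:trans}
For $i\ne j$ and every $d>0$,
\begin{equation}\label{eq:trans}
\int_0^T\big(m_i^\nu(t)\otimes m_j^\nu(t)\big)\{|x-y|<d\}\,dt\le Cd .
\end{equation}
\end{lemma}

\begin{proof}
Let $i<j$ and $\chi(z)=\max\{-d,\min\{z,d\}\}$. The function $t\mapsto\iint\chi(y-x)\,dm_i^\nu(t)(x)\,dm_j^\nu(t)(y)$ is bounded by $L^2d$. By (F3), its jumps have total size at most $2L^2d$. By (F1), between event times its derivative is at least $1/L$ times the integrand in \eqref{eq:trans}.
\end{proof}

\section{\texorpdfstring{$\SBV$}{SBV}-like regularity and genuinely nonlinear fields}\label{S:like}

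\subsection{The functional}
A \emph{figure} is a finite, possibly empty, union $J$ of compact intervals, where single points count as intervals. Let $|J|$ be its length and $n(J)$ the number of its connected components. For $0<\beta\le1\le M$ and a finite linear combination $\sigma$ of Dirac masses, set
\[
E_M(\sigma)=\max_{J\text{ figure}}\big\{\sigma(J)-M|J|-\beta\,n(J)\big\}.
\]
Replacing each component by the convex hull of its positive atoms increases the value, unless it leaves $J$ unchanged. So the maximum exists, and the endpoints of an optimal figure are positive atoms. With $\|\cdot\|$ the total variation norm, we clearly have
\begin{equation}\label{eq:lip}
0\le E_{M'}(\sigma)\le E_M(\sigma)\le\|\sigma\|\quad\text{for }M\le M',\qquad
|E_M(\sigma)-E_M(\sigma')|\le\|\sigma-\sigma'\|.
\end{equation}

\begin{lemma}\label{L:opt}
Let $J$ be optimal for $E_M(\sigma)$, and let $d=2\beta/M$.
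\begin{enumerate}
\item[(i)] $M|J|+\beta n(J)\le\|\sigma\|$, and $\sigma(H)\ge M|H|-\beta$ for every open interval $H\subset J$.
\item[(ii)] $|\sigma|((y-d,y+d))\ge\beta$ for every $y\in J$.
\item[(iii)] Split each atom of $\sigma$ into finitely many pieces of the same sign, and move each piece by at most $h$, obtaining $\sigma_h$. Then $E_M(\sigma_h)\to E_M(\sigma)$ as $h\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Compare $J$ with the empty figure, and with $J\setminus H$, which has one more component.

(ii) The component $I$ containing $y$ has $\sigma(I)\ge\beta$, since otherwise we would gain by deleting it. If $I\not\subset(y-d,y+d)$, then $I$ contains $(y-d,y)$ or $(y,y+d)$. By (i), that interval has measure at least $Md-\beta=\beta$.

(iii) Widening the components of $J$ by $h$ gives $E_M(\sigma_h)\ge E_M(\sigma)-o(1)$. Conversely, move each endpoint of an optimal figure for $\sigma_h$ back to the atom of $\sigma$ from which it came. These atoms are positive, so for small $h$ the enclosed mass does not decrease. The number of components does not increase, and the length changes by $o(1)$.
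\end{proof}

\begin{lemma}\label{L:cantor}
Let $\sigma^\nu$ be finite combinations of Dirac masses with bounded norms. Suppose that $\sigma^\nu\wto\sigma$, that $|\sigma^\nu|\le\rho^\nu\wto\rho$, and that $M_\nu\to\infty$. Then, for each fixed $M$,
\[
\liminf_{\beta\to0}\ \liminf_{\nu\to\infty}\big(E_M(\sigma^\nu)-E_{M_\nu}(\sigma^\nu)\big)\ \ge\ (\sigma^c)^+(\R).
\]
\end{lemma}

\begin{proof}
The right-hand side is the supremum of $\sigma(P)$ over the compact null sets $P$ that contain no atom of $\rho$. Fix such a $P$ and $\delta>0$. Choose a figure $J\supset P$, whose endpoints are not atoms of $\rho$, with $M|J|\le\delta$ and $\rho(J\setminus P)\le\delta$. Then $\sigma^\nu(J)\to\sigma(J)\ge\sigma(P)-\delta$.

Let $J_\nu$ be optimal for $E_{M_\nu}(\sigma^\nu)$. Once $M_\nu\ge M$, the competitor $J\cup J_\nu$ shows that
\[
E_M(\sigma^\nu)-E_{M_\nu}(\sigma^\nu)\ge\sigma^\nu(J)-\rho^\nu(J\cap J_\nu)-\delta-\beta n(J).
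\]
By Lemma~\ref{L:opt}(i), $n(J_\nu)\le C/\beta$ and $|J_\nu|\to0$. Thus every subsequence has a further one along which $J\cap J_\nu$ shrinks to a finite subset of $J$. Such a subset has $\rho$-measure at most $\delta$, because $P$ contains no atom. Hence $\limsup_\nu\rho^\nu(J\cap J_\nu)\le\delta$, and the lower limit in $\nu$ is at least $\sigma(P)-3\delta-\beta n(J)$. Let $\beta\to0$, and then $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:like}}
Fix a family $i$, a sign $\pm$ and $\eta>0$.

\step{1}{Localization}
Let $(t_0,x_0)$ be regular, and set $\kappa=\pi_i^{(1)}(u(t_0,x_0))$. By \eqref{eq:small} and (F2), there is an open square $U\times X$ around this point with two properties. First, $|\pi_i^{(1)}(u)-\kappa|\le\eta$ in the square. Second, for large $\nu$, every $i$-front in the square satisfies
\begin{equation}\label{eq:front}
\pm\big(\lambda_i(u^+)-\lambda_i(u^-)\big)\ge c,\qquad
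\pm\big(\dot x-\lambda_i(u^-)\big)\ge\frac c2-\eps_\nu,\qquad
\pm\big(\lambda_i(u^+)-\dot x\big)\ge\frac c2-\eps_\nu,
\end{equation}
where $c=\pm\kappa s-\eta|s|$. Choose a smooth function $\zeta\ge\eta$ that equals $\eta$ on an open interval $X'\subset X$ containing $x_0$, and equals $\eta+|\kappa|$ outside $X$. For $t\in U$ define
\[
\sigma^\nu(t)=\pm\kappa\,v_i^\nu(t)-\zeta\,m_i^\nu(t).
\]
The atom of $\sigma^\nu(t)$ at an $i$-front is at most $c$. Outside $X$ it is negative, so optimal figures lie in $X$.

Let $M_\nu=\eps_\nu^{-1/2}$ and $1\le M\le M_\nu$, and take $\nu$ so large that $\eps_\nu\le\beta^2$. Write
\[
E_M(t)=E_M(\sigma^\nu(t)),\qquad G(t)=E_M(t)-E_{M_\nu}(t)\ge0 .
\]
In Steps 2 to 4, the constants $C$ do not depend on $\nu$, $M$ or $\beta$.

\step{2}{Event times}
By (F3), Lemma~\ref{L:opt}(iii) and \eqref{eq:lip}, the function $E_M$ is right-continuous. Suppose that $i$-fronts of both signs arrive at a point $(t,x)$. One of the two signs is absent among the outgoing fronts, so the incoming fronts of that sign have total strength at most $\mu^\nu(\{(t,x)\})$. Delete these fronts at every such point. Then Lemma~\ref{L:opt}(iii) applies from the left as well, and \eqref{eq:lip} gives
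\[
|E_M(t)-E_M(t-)|\le C\mu^\nu(\{t\}\times\R).
\]
Therefore the jumps of $E_M$ have total size at most $C$.

\step{3}{The differential inequality}
Between event times, $E_M$ is the maximum of finitely many smooth functions, one for each choice of fronts as endpoints. At almost every $t$ its derivative is thus that of an optimal choice $J$:
\begin{equation}\label{eq:env}
\Big|\dot E_M+M\sum(\dot b-\dot a)\Big|\le C .
\end{equation}
The sum runs over the components $[a,b]$ of $J$ with $a<b$, and the error comes from $\zeta'$.

Write $\sigma=\sigma^\nu(t)$ and $m^\perp=\sum_{j\ne i}m_j^\nu(t)$. For each of these components,
\[
\dot b-\dot a=\big(\dot b-\lambda_i(u^\nu(b-))\big)+\big(\lambda_i(u^\nu(b-))-\lambda_i(u^\nu(a+))\big)+\big(\lambda_i(u^\nu(a+))-\dot a\big).
\]
The middle term is the sum of the jumps of $\lambda_i(u^\nu)$ in $(a,b)$. Hence \eqref{eq:front} gives
\begin{align*}
\pm(\dot b-\dot a)+Cm^\perp([a,b])+C\eps_\nu
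&\ge\tfrac12\sigma(\{b\})+\sigma((a,b))+\tfrac12\sigma(\{a\})\\
&=\tfrac12\sigma([a,b])+\tfrac12\sigma((a,b))\ \ge\ \tfrac12\big(\sigma([a,b])-\beta\big),
\end{align*}
where the last inequality is Lemma~\ref{L:opt}(i).

The isolated points of $J$ form a figure of length zero, whose value is therefore at most $E_{M_\nu}$. The other components account for the rest of $E_M$, so $\sum(\sigma([a,b])-\beta)\ge G$. Also $M\eps_\nu n(J)\le C\eps_\nu^{1/2}/\beta\le C$. Inserting these bounds in \eqref{eq:env}, we find
\begin{equation}\label{eq:key}
\mp\dot E_M+f\ \ge\ \frac M2\,G\ \ge\ 0,\qquad\text{where }f=C+CM\,m^\perp(J).
\end{equation}
By Lemma~\ref{L:opt}(ii), with $d=2\beta/M$,
\[
M\,m^\perp(J)\le\frac M\beta\int|\sigma|((y-d,y+d))\,dm^\perp(y)\le\frac Cd\sum_{j\ne i}\big(m_i^\nu(t)\otimes m_j^\nu(t)\big)\{|x-y|<d\}.
\]
Lemma~\ref{L:trans} now yields $\int_Uf\,dt\le C$.

\step{4}{Counting the exceptional times}
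The function $E_M$ is bounded, and so is the total size of its jumps. Thus the left-hand side of \eqref{eq:key} has integral at most $C$. As it is nonnegative, we get $\int_U|\dot E_M|\,dt\le C$, and this holds for $M=M_\nu$ too. We conclude that
\[
\operatorname{Tot.Var.}(G;U)\le C,\qquad\int_UG\,dt\le\frac CM .
\]
Take distinct times $t_1,\dots,t_n\in U$. Choose $M$ so large that the intervals $[t_k,t_k+1/M]$ are disjoint and lie in $U$. Comparing $G(t_k)$ with the mean of $G$ on the $k$-th interval gives
\[
\sum_kG(t_k)\le\operatorname{Tot.Var.}(G;U)+M\int_UG\,dt\le C .
\]
Let $\nu\to\infty$, and then $\beta\to0$. Lemma~\ref{L:cantor}, with $\rho^\nu=Cm_i^\nu(t_k)$, shows that
\[
\sum_{k=1}^n\big(\pm\kappa\,v_i^c(t_k)-\zeta\,m_i^c(t_k)\big)^+(\R)\le C .
\]
The constant does not depend on the times or on their number. Hence $\pm\kappa\,v_i^c(t)\le\zeta\,m_i^c(t)$ for all but countably many $t\in U$.

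\step{5}{Conclusion}
Using both signs, we obtain
\begin{equation}\label{eq:eta}
|\pi_i^{(1)}(u)\,v_i^c(t)|\le2\eta\,m_i(t)
\end{equation}
on $X'$, for all but countably many $t\in U$. Countably many of the open rectangles $U\times X'$ cover $\Rg$. So \eqref{eq:eta} holds on all of $\R$, outside a countable set of times. Let $\eta\to0$ along a sequence. Since $v_i^c(t)=\ell_i(u)\cdot D_x^cu(t)$ for $t\notin S_0$ by \eqref{eq:Dx}, Theorem~\ref{T:like} follows. \qed

\begin{proof}[Proof of Theorem~\ref{T:sbv}(a)]
No $\pi_i^{(1)}$ vanishes and the $\ell_i$ form a basis, so Theorem~\ref{T:like} gives $D_x^cu(t)=0$ for all but countably many $t$.
\end{proof}

\section{\texorpdfstring{$\SBV$}{SBV}-regularity for non-degenerate fluxes}\label{S:nd}

We need the analogue of \eqref{eq:Dx} for time derivatives. Let $\phi\in C^1(\Omega)$, $b_i=\lambda_i\nabla\phi\cdot r_i$ and $\eta>0$. Each regular point, with value $u_0$, has a neighbourhood in which
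\begin{equation}\label{eq:Dt}
\Big|D_t\phi(u)+\sum_ib_i(u_0)\,v_i(t)\,dt\Big|\le\eta\,m(t)\,dt+C\Ll^2,
\end{equation}
with $C$ independent of $\eta$ and of the point. Indeed, an $i$-front contributes $-\dot x\,(\phi(u^+)-\phi(u^-))$ to $D_t\phi(u^\nu)$. By \eqref{eq:small} and (F2), near the point and for large $\nu$, this is within $\eta|s|$ of $-b_i(u_0)s$. Non-physical fronts contribute $O(\eps_\nu)$, and (F4) controls the event times.

\begin{lemma}\label{L:level}
Let $\phi\in C^1(\Omega)$ and $Z_t=\{x\in\Rg_t:\phi(u(t,x))=0\}$. For all but countably many $t$,
\[
\nabla\phi(u)\cdot D^c_xu(t)=0\qquad\text{and}\qquad\nabla\phi(u)\cdot A(u)D^c_xu(t)=0\qquad\text{on }Z_t .
\]
\end{lemma}

\begin{proof}
Fix $t\notin S_0$ and put $z=\phi(u)$. The derivative of a function of bounded variation does not charge the continuity points of a level set \cite[Proposition~3.92]{AFP}. So $|D_xz(t)|(Z_t)=0$, and the chain rule \cite[Theorem~3.96]{AFP} gives the first identity.

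Let $\omega$ be the restriction of $\sum_ib_i(u)v_i(t)$ to $Z_t$. By \eqref{eq:Dx}, the second identity says that $\omega^c=0$. We show that, if it fails, then $t$ is a strict local minimum of one of countably many functions. Put
\[
\rho=m(t)|_{\R\setminus Z_t}+\Ll^1,\qquad\Delta_h=z(t+h)-z(t),
\]
and let $0\le\psi\in C_c(\R)$. Note that $|D_xz(t)|\le C\rho$, and that $|\Delta_h(x)|\le C(e(t,x,|h|)+|h|)$ by \eqref{eq:local}.

The measures $h^{-1}\Delta_h\Ll^1$ are therefore locally bounded. Let $\omega'$ be any weak$^*$ limit of them as $h\to0$. Average \eqref{eq:Dt} between $t$ and $t+h$, use the weak$^*$ continuity of $m_i^\pm$ at $t$, and let $\eta\to0$ as in the proof of \eqref{eq:Dx}. This gives $|\omega'+\omega|\le C\Ll^1$ on $Z_t$. By lower semicontinuity,
\[
\liminf_{h\to0}\frac1{|h|}\int\psi\,|\Delta_h|\,dx\ge\int\psi\,d|\omega|-C\int\psi\,dx .
\]

Next let $B=B(x,|h|)$. If $B$ meets $Z_t$, then $|z(t,x)|\le|D_xz(t)|(B)\le C\rho(B)$. If it does not, then $m(t)(B)+|h|\le\rho(B)$. In both cases
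\[
\min\{|z(t,x)|,|\Delta_h(x)|\}\le C\rho(B)+C\mu\big([t-|h|,t+|h|]\times B\big).
\]
Multiply by $\psi/|h|$ and integrate in $x$. By Fubini's theorem, as $h\to0$, the first term on the right tends to $4LC\int\psi\,d\rho$. The second tends to $0$, because $t\notin S_0$.

Set $H_\psi(t)=\int\psi\,|z(t)|\,dx$. The inequality $|z+\Delta|-|z|\ge|\Delta|-2\min\{|z|,|\Delta|\}$ now gives
\[
\liminf_{h\to0}\frac{H_\psi(t+h)-H_\psi(t)}{|h|}\ge\int\psi\,d\big(|\omega|-C\rho\big).
\]
The measure $\omega^c$ is singular with respect to $\rho$. If $\omega^c\ne0$, the right-hand side is therefore positive for some piecewise affine $\psi$ with rational vertices. Then $t$ is a strict local minimum of $H_\psi$, and a real function has only countably many strict local minima.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sbv}(b) and (c)]
\leavevmode
\step{1}{A Cantor part involves at least three fields}
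Discard $S_0$ and the countably many times that are exceptional in Theorem~\ref{T:like}, or in Lemma~\ref{L:level} for some $\phi=\pi_i^{(k)}$. Let $\xi=\sum_i\xi_ir_i(u)$ be the density of $D^c_xu(t)$ with respect to $|D^c_xu(t)|$. What follows holds at $|D^c_xu(t)|$-almost every point.

Choose $i$ with $\xi_i\ne0$. Then $\pi_i^{(1)}(u)=0$ by Theorem~\ref{T:like}. By non-degeneracy, some $\phi=\pi_i^{(k)}$ has $\phi(u)=0$ and $\nabla\phi(u)\cdot r_i(u)\ne0$. Lemma~\ref{L:level} gives $\nabla\phi\cdot\xi=\nabla\phi\cdot A\xi=0$. This excludes $\xi=\xi_ir_i$. It also excludes $\xi=\xi_ir_i+\xi_jr_j$ with $j\neq i$, since then
\[
\nabla\phi\cdot(A-\lambda_j)\xi=(\lambda_i-\lambda_j)\,\xi_i\,\nabla\phi\cdot r_i\ne0 .
\]
So at least three components $\xi_l$ are nonzero, and $\pi_l^{(1)}(u)=0$ for each of them. This proves (c).

\step{2}{At almost every time it involves only one}
Let $i\ne j$. By lower semicontinuity, \eqref{eq:trans} holds for $m_i$ and $m_j$. By Fatou's lemma, for almost every $t$,
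\[
\liminf_{n\to\infty}\ n\,m_j(t)\big((x-\tfrac1n,x+\tfrac1n)\big)<\infty\qquad\text{for $m_i(t)$-a.e. }x .
\]
The singular part of $m_j(t)$ is concentrated where this limit is infinite. So the measures $v_i^c(t)$ are mutually singular, and $\xi$ has only one nonzero component. By Step 1, $D_x^cu(t)=0$ for almost every $t$.

\step{3}{Regularity in the strip}
Apply \eqref{eq:Dt} to the coordinates of $u$ and let $\eta\to0$. With \eqref{eq:Dx}, this gives $|D_tu|\le C(|D_xu(t)|\,dt+\Ll^2)$ on $\Rg$. By Step 2, $Du$ is thus absolutely continuous on $\Rg$.

The sum of $e(t,x,h)$ over the points of $h\Z^2$ in the strip is at most $C/h$. By \eqref{eq:local}, the set $\{(t,x):m(t)(\{x\})\ge\delta\}$ is therefore covered by $C/(\delta h)$ squares of side $2h$, for all small $h$. Hence the complement of $\Rg$ is $\sigma$-finite for $\mathcal H^1$, and the Cantor part of $Du$ does not charge it \cite[Proposition~3.92]{AFP}.
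\end{proof}

\section{A non-degenerate system with uncountably many exceptional times}\label{S:counter}

We arrange three Cantor-like waves so that a linear combination of them vanishes on a large set, at uncountably many times. A high power of this combination then makes the system non-degenerate, while its effect on the solution is regular enough to be absorbed by the source.

\begin{proof}[Proof of Theorem~\ref{T:counter}]
Write $u=(w_1,w_2,w_3,p,q)$, $\phi=w_1-2w_2+w_3$, $c_j=j-2$ and $k=280$. Let $A$ be the diagonal matrix with entries
\[
\lambda_j=\frac{c_j+pw_j}{1-qw_j}+\phi^k\quad(j=1,2,3),\qquad\lambda_4=2+p,\qquad\lambda_5=3+q .
\]
At the origin the eigenvalues are $-1,0,1,2,3$, and $\pi_j^{(k)}=k!\,(\partial_{w_j}\phi)^k\ne0$ for $j\le3$. Also $\pi_4^{(1)}=\pi_5^{(1)}=1$. So $A$ is strictly hyperbolic and non-degenerate in a small ball $\Omega$ around $0$. Let $\delta$ be the reciprocal of a large integer. In this proof $C$ may depend on $\delta$, while $C_0$ does not.

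\step{1}{A staircase with uncountably many partial symmetries}
Set $a_1=\delta$ and $a_{n+1}=a_n^2$. Let $F_n$ be a smooth nondecreasing function with
\[
F_n(0)=0,\qquad F_n(y+a_n)=F_n(y)+a_n^7,\qquad F_n'(y)=0\ \text{ if }\dist(y,a_n\Z)\ge a_{n+1}.
\]
We can take its first three derivatives bounded by $C_0a_n^7/a_{n+1}^3=C_0a_n$. Then $F=\sum_nF_n$ is an increasing $C^3$ bijection of $\R$. If $a_{n+1}\le y'-y\le a_n$, then $F(y')-F(y)\ge a_{n+1}^7\ge(y'-y)^{14}$. So $F^{-1}$ is locally H\"older continuous with exponent $1/14$. The compact set
\[
Y=\{y\in[0,\delta]:\dist(y,a_n\Z)\ge3a_{n+1}\text{ for all }n\}
\]
has measure at least $\delta(1-6\sum_na_n)>0$. Its image $F(Y)$ is null, since $F'=0$ on $Y$.

Let $s=\sum_ns_na_n$ with $s_n\in\{0,1\}$. For each $n$ there is an integer $l_n$ with $0\le s-l_na_n\le2a_{n+1}$. Therefore $F_n(y\pm s)=F_n(y)\pm l_na_n^7$ for all $y\in Y$. Summing over $n$, we get
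\begin{equation}\label{eq:shift}
F(y\pm s)=F(y)\pm t(s)\quad\text{for all }y\in Y,\qquad t(s)=\sum_nl_na_n^7 .
\end{equation}
By \eqref{eq:shift}, $t(s)$ is continuous and strictly increasing in $s$, with $t(0)=0$. So the set $S$ of its values is compact, and every interval $(0,T)$ contains uncountably many of them.

\step{2}{The solution and the source}
Let $K=S\times F(Y)$ and $X=[F(-\delta),F(2\delta)]\subset[-\frac12,\frac12]$. Take $\theta\in C^4(\R^2)$ comparable to $\dist(\cdot,K)^5$, with $C^2$ norm at most $\delta$ on $[-1,1]^2$. A small multiple of the fifth power of the regularized distance \cite[Chapter~VI, Theorem~2]{St} will do. For $0\le\eta\le1$ put $\Theta=\theta+\eta$, and define $w_j$ on $[0,T]\times X$ by
\begin{equation}\label{eq:implicit}
F(w_j)+\Theta(t,x)\,w_j=x-c_jt .
\end{equation}
The functions $w_j$ are continuous in $(t,x,\eta)$, and $|w_j|\le3\delta$ if $T$ is small. Where $\Theta>0$ they are $C^3$, with
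\begin{equation}\label{eq:wder}
w_{j,x}=\frac{1-\theta_xw_j}{F'(w_j)+\Theta}>0,\qquad
w_{j,t}+\frac{c_j+\theta_tw_j}{1-\theta_xw_j}\,w_{j,x}=0 .
\end{equation}
Their first and second derivatives are thus bounded by $C\Theta^{-1}$ and $C\Theta^{-3}$.

For $\eta=0$, at the point $(t(s),F(y))\in K$, the solution of \eqref{eq:implicit} is $(w_1,w_2,w_3)=(y+s,y,y-s)$ by \eqref{eq:shift}. So $\phi=0$ there. For any $\eta$ and any point, $F(w_j)$ differs by at most $C\Theta^{1/5}$ from its value for $\eta=0$ at a nearest point of $K$. The H\"older continuity of $F^{-1}$ gives $|\phi|\le C\Theta^{1/70}$. Since $k=280$, it follows that
\begin{equation}\label{eq:flat}
|\phi^kw_{j,x}|+|\nabla_{t,x}(\phi^kw_{j,x})|\le C\Theta .
\end{equation}

Let $\chi(x)$ be a smooth cutoff with total variation $2$, supported in $X$ and equal to $1$ near $F([0,\delta])$. Set
\[
U^\eta=\chi\cdot(w_1,w_2,w_3,\theta_t,\theta_x),\qquad g^\eta(t,x)=U^\eta_t+A(U^\eta)U^\eta_x\quad\text{where }\Theta>0 .
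\]
The total variation of $U^\eta(t)$ is at most $C_0\delta$. Near $K$, the first three components of $g^\eta$ equal $\phi^kw_{j,x}$ by \eqref{eq:wder}, and the last two are $C^1$ and independent of $\eta$. By \eqref{eq:flat}, $g=g^0$ extends to a $C^1$ function across $K$, and $g^\eta\to g$ in $C^1$ as $\eta\to0$. As $g$ has compact support, it satisfies (G). Decrease $T$ so that $T\|g^\eta\|_{C^1}\le\delta$ for all $\eta$.

For $t\in S\cap[0,T]$, the second component of $U^0(t)$ is continuous, has bounded variation, and maps the null set $F(Y)$ onto $Y$. It is therefore not absolutely continuous, and $D^c_xU^0(t)\ne0$.

\step{3}{$U^0$ is the vanishing viscosity limit}
We use the following estimate, which is \cite[Lemma~7.1]{BB} after rescaling. Suppose that $z_{l,t}+(b_lz_l)_x-\eps z_{l,xx}=f_l$ on $[0,T]\times\R$ for $l=1,2$, with $\inf b_2-\sup b_1\ge c>0$. Then
\begin{equation}\label{eq:BB}
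\iint|z_1z_2|\,dx\,dt\le\frac1c\prod_{l=1,2}\big(\|z_l(0)\|_{L^1}+\|f_l\|_{L^1}\big).
\end{equation}

Let $u^\eps$ solve \eqref{eq:visc} with $\overline u=U^0(0)$. Since $A$ is diagonal, $u^\eps_{j,x}$ solves an equation of this form, with drift $\lambda_j(u^\eps)$ and right-hand side $g_{j,x}$. So $u^\eps$ has total variation at most $C_0\delta$, stays in $\Omega$, and exists up to time $T$. For $\eta>0$, the function $U^\eta_{j,x}$ solves such an equation with drift $\lambda_j(U^\eta)$ and right-hand side $g^\eta_{j,x}-\eps U^\eta_{j,xxx}$. The latter has $L^1$ norm at most $2\delta$ when $\eps$ is small, depending on $\eta$.

Put $z=u^\eps-U^\eta$, $V=U^\eta+\tau z$ and $\overline\lambda_j=\int_0^1\lambda_j(V)\,d\tau$. Subtracting the two equations gives
\[
z_{j,t}+(\overline\lambda_jz_j)_x-\eps z_{j,xx}
=g_j-g_j^\eta+\eps U^\eta_{j,xx}-\sum_{l\ne j}\int_0^1\partial_l\lambda_j(V)\,\big(z_lV_{j,x}-z_jV_{l,x}\big)\,d\tau ,
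\]
because the term $l=j$ cancels. Consider the finite quantities
\[
I=\sum_{j\ne l}\iint|z_j|\big(|u^\eps_{l,x}|+|U^\eta_{l,x}|\big)\,dx\,dt,\qquad
R=\|z(0)\|_{L^1}+\|g-g^\eta+\eps U^\eta_{xx}\|_{L^1}.
\]
The equation for $z$ gives $\|z(t)\|_{L^1}\le C_0(R+I)$, and \eqref{eq:BB} gives $I\le C_0\delta(R+I)$. For small $\delta$ we get $I\le R$, and so $\|z(t)\|_{L^1}\le2C_0R$. Letting $\eps\to0$, and then $\eta\to0$, shows that $u^\eps(t)\to U^0(t)$ in $L^1$, uniformly in $t$.

Finally, $u(t,x)=U^0(Tt,Tx)$ is the vanishing viscosity solution on $[0,1]\times\R$ for the source $Tg(Tt,Tx)$. This source has $C^1$ norm at most $\delta$, and it satisfies (G) with $\|\alpha\|_{L^1}\le\delta$.
\end{proof}

\appendix
\section{The approximation of the Cauchy problem}\label{S:app}

The scheme of \cite{ACM1} runs the front tracking algorithm of \cite{AM} for $g=0$ on time steps of length $\tau_\nu\le\eps_\nu$. At the end of each step it replaces $u^\nu$ by $u^\nu+\tau_\nu g_\nu(t,x,u^\nu)$, where $g_\nu$ is the average of $g$ on a grid in $x$. It then resolves all jumps into physical waves. We use the following published facts.

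\begin{enumerate}
\item[(A1)] \emph{Convergence} \cite[Theorems~4.1 and~4.4]{ACM1}. For small $T$ and data with small total variation, the scheme is defined on $[0,T]$ and keeps a uniformly small total variation. For almost every $t$, $u^\nu(t)$ converges in $L^1_\loc$ to the vanishing viscosity solution.

\item[(A2)] \emph{Elementary waves} \cite[\S14]{BB}. The $i$-wave of size $s>0$ with left state $u^-$ has right state $y(s)$ and speeds $\sigma(\tau)$, $0\le\tau\le s$, where
\[
y(\tau)=u^-+\int_0^\tau\widetilde r_i(y,v,\sigma),\qquad f(\tau)=\int_0^\tau\widetilde\lambda_i(y,v,\sigma),\qquad v=f-\operatorname{conv}f,\qquad\sigma=(\operatorname{conv}f)'.
\]
Here $\operatorname{conv}f$ is the convex envelope on $[0,s]$; for $s<0$ one takes the concave envelope on $[s,0]$. The maps $\widetilde r_i$, $\widetilde\lambda_i$ are Lipschitz and equal $r_i(y)$, $\lambda_i(y)$ when $v=0$.

\item[(A3)] \emph{Fronts} \cite{AM}. An $i$-front joins the two states of an elementary $i$-wave, and its speed is within $2\eps_\nu$ of every $\sigma(\tau)$. The $i$-fronts issuing from a point are the pieces of one elementary wave. Non-physical fronts have a fixed speed and total strength at most $\eps_\nu$. Each time step contains finitely many collisions.

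\item[(A4)] \emph{Interaction estimates} \cite{Bi,AM}. Let $\mathcal Q\ge0$ be the Glimm interaction potential. Each collision has an amount of interaction $\mathcal I\ge0$ such that $\mathcal Q$ drops by at least $c\,\mathcal I$, with $c>0$ fixed. The algebraic sum of the sizes in each family, and the non-physical strength, change by $O(\mathcal I)$.

\item[(A5)] \emph{Source steps} \cite[Lemma~4.2 and Remark~4.3]{ACM1}. Adding $\tau_\nu g_\nu$ changes $\mathcal Q$ by $O(\tau_\nu)$. It changes the sizes of the waves in the jumps by amounts whose absolute values add up to $O(\tau_\nu)$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{P:ft}]
We rename $2\eps_\nu$ as $\eps_\nu$. Property (F1) follows from (A1), (A3) and strict hyperbolicity. Property (F4) holds because (G) makes $g$ bounded for bounded $u$. These two properties make $u^\nu$ Lipschitz in time with values in $L^1_\loc$, up to an error $O(\eps_\nu)$. So the convergence holds at every time.

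In (A2) we have $\sup|v|\le|s|\operatorname{osc}f'\le C|s|(|s|+\sup|v|)$, so $v=O(s^2)$. Hence
\[
y(\tau)=u^-+\tau r_i(u^-)+O(s^2),\qquad f'(\tau)=\lambda_i(u^-)+\pi_i^{(1)}(u^-)\,\tau+O(s^2).
\]
The envelope agrees with $f$ at the endpoints, so $\sigma$ and $f'$ have the same mean. With (A3), this gives (F2).

It remains to bound the mass of $\mu^\nu$. The non-physical fronts resolved at the ends of the steps were all created in collisions, so their total strength is $O(\sum\mathcal I)$. Resolving them raises $\mathcal Q$ by $O(\delta_0\sum\mathcal I)$, where $\delta_0$ is the small bound on the total variation. Thus
\[
c\sum\mathcal I\le\mathcal Q(0)+CT+C\delta_0\sum\mathcal I,
\]
and $\sum\mathcal I\le C$.

At a given point and for a given family, let $\Delta^\pm$ be the changes of $m_i^{\nu,\pm}$. By (A4), (A5) and the bound just proved, the sum of $|\Delta^+-\Delta^-|$ over all points and families is at most $C$. The outgoing fronts have one sign, so one of $\Delta^\pm$ is nonpositive, and both are at most $|\Delta^+-\Delta^-|$. The increases of the strengths therefore add up to at most $C$. The decreases exceed the increases by at most the initial strength. This proves (F3).
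\end{proof}

\end{document}
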